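\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\CC}{\mathrm C}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The discounted equation without convexity]{Convergence of the discounted solutions\\ for nonconvex Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a continuous coercive Hamiltonian on the cotangent bundle of a compact connected manifold, and let $u_\lambda$ solve
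\[
\lambda u_\lambda+H(x,d_xu_\lambda)=c(H),
\]
where $c(H)$ is the critical value. With no convexity assumption, we show that $u_\lambda$ converges uniformly as $\lambda\to0$ when $H$ is replaced by $H+V$, for almost every potential $V$. We also prove convergence for $H$ itself under a weak form of convexity at the critical level, which contains the theorem of Davini, Fathi, Iturriaga and Zavidovique. In both cases the limit is identified through the derivative of the critical value. Exceptional potentials exist, and can be smooth, already for the strictly quasiconvex Hamiltonian $p^4+p^3$ on the circle.
\end{abstract}

\maketitle

\section{Introduction}

The ergodic approximation of Lions, Papanicolaou and Varadhan \cite{LPV} produces viscosity solutions of stationary Hamilton--Jacobi equations under very few assumptions. Let $M$ be a compact connected manifold without boundary. In this paper a \emph{Hamiltonian} is a continuous function $H:T^*M\to\R$ which is coercive, that is, $H(x,p)\to+\infty$ as $\|p\|_x\to+\infty$, uniformly in $x$. There is exactly one constant $c(H)$, the \emph{critical value}, for which the \emph{critical equation}
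\begin{equation}\label{critical}
H(x,d_xu)=c(H)
\end{equation}
has viscosity solutions. For every $\lambda>0$ the \emph{discounted equation}
\begin{equation}\label{discounted}
\lambda u+H(x,d_xu)=c(H)
\end{equation}
has exactly one solution $u_\lambda$. As $\lambda\to0$, these functions converge along subsequences to solutions of \eqref{critical}.

None of this requires convexity. Convexity enters when one asks whether the whole family converges. Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ} proved that it does if $H$ is convex in the momentum, and Ziliotto \cite{Zi} constructed a nonconvex Hamiltonian for which it does not. We show that divergence is exceptional among all Hamiltonians, and that the following trace of convexity at the critical level rules it out.

\begin{definition}\label{def cc}
A Hamiltonian $H$, with critical value $c$, is \emph{critically convex} if there is $\beta>0$ with the following property. For every $\eta>0$ there is $\delta\in(0,1)$ such that
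\begin{equation}\label{cc}
H(x,p)\le c,\quad H(x,q)\le c+r\quad\Longrightarrow\quad
H\big(x,(1-t)p+tq\big)\le c+t^\beta(r+\eta|r|)
\end{equation}
for all $x\in M$, $p,q\in T_x^*M$, $t\in(0,\delta]$ and $r\in[-\delta,\delta]$.
\end{definition}

A convex Hamiltonian satisfies \eqref{cc} with $\beta=1$, even for $\eta=0$.

We call a subset of $\CC(M)$ \emph{negligible} if it is null in the sense of Aronszajn, see Appendix \ref{app null}. Such a set has measure zero for every nondegenerate Gaussian measure on $\CC(M)$, and so does its trace on each space $\CC^k(M)$.

\begin{theorem}\label{main}
Let $H:T^*M\to\R$ be continuous and coercive.
\begin{enumerate}
\item[\rm (a)] There is a negligible set $\mathcal N\subset\CC(M)$ such that, for every $V\in\CC(M)\setminus\mathcal N$, the solutions of
\[
\lambda u_\lambda+H(x,d_xu_\lambda)+V(x)=c(H+V)
\]
converge uniformly, as $\lambda\to0$, to a critical solution $u_0$ of $H+V$.
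\item[\rm (b)] If $H$ is critically convex, in particular if it is convex in the momentum, the solutions of \eqref{discounted} converge uniformly, as $\lambda\to0$, to a critical solution $u_0$ of $H$.
\end{enumerate}
\end{theorem}

In \cite{DFIZ} the limit is described by means of Mather measures. Here there is no Lagrangian, and we use instead the one-sided derivative of the critical value,
\begin{equation}\label{derivative}
c'(H;W)=\lim_{\eps\to0^+}\frac{c(H+\eps W)-c(H)}{\eps},\qquad W\in\CC(M).
\end{equation}

\begin{prop}\label{limit}
The limit $u_0$ in Theorem \ref{main} is determined as follows.
\begin{enumerate}
\item[\rm (a)] The set $\mathcal N$ can be chosen so that, for $V\notin\mathcal N$, there is a probability measure $\mu$ on $M$ with $c'(H+V;W)=\int_MW\,d\mu$ for every $W$. Then $u_0$ is the only critical solution of $H+V$ with $\int_Mu_0\,d\mu=0$. It is also the largest critical subsolution $v$ with $\int_Mv\,d\mu\le0$.
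\item[\rm (b)] If $H$ is critically convex, then $c'(H;W)$ exists for every $W$, and $u_0$ is the largest critical subsolution $v$ with $c'(H;v)\le0$.
\end{enumerate}
\end{prop}

For a convex superlinear $H$, the number $c'(H;W)$ is the maximum of $\int_MW\,d\mu$ over the projected Mather measures, so that (b) gives back the selection rule of \cite{DFIZ}, see Remark \ref{rem Mather}. The next statement gives two ways to check critical convexity.

\begin{prop}\label{classes}
A Hamiltonian $H$ is critically convex in each of the following cases.
\begin{enumerate}
\item[\rm (i)] $H-c(H)=a\,\sgn(K)|K|^\beta$, where $\beta>0$, the function $K\in\CC(T^*M)$ is convex in the momentum, the function $a\in\CC(T^*M)$ is positive, and $a(x,\cdot)$ is constant on each segment contained in $\{K(x,\cdot)=0\}$.
\item[\rm (ii)] The derivative $\partial_pH$ exists and is continuous near $\Sigma=\{H=c(H)\}$, it does not vanish on $\Sigma$, and for each $x$ the set $\{H(x,\cdot)\le c(H)\}$ is strictly convex.
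\end{enumerate}
\end{prop}

If $K$ is strictly convex, the condition on segments in (i) is empty. In (ii) only one sublevel of $H$ is assumed to be convex.

The following example shows that the set $\mathcal N$ cannot be dispensed with, even for smooth strictly quasiconvex Hamiltonians. It also shows that ``negligible'' cannot be replaced by ``meagre'' in Theorem \ref{main}, and that the condition $\partial_pH\ne0$ is needed in Proposition \ref{classes}\,(ii).

\begin{theorem}\label{example}
On $\T=\R/\Z$, consider the Hamiltonians $p^4+p^3+V(x)$, with $V$ in the open set $\mathcal B=\{V\in\CC(\T):\max V-\min V<1/10\}$. For every $V$ in a residual subset of $\mathcal B$, and for some $V\in\mathcal B\cap\CC^\infty(\T)$, there is no point $x$ at which $u_\lambda(x)$ has a limit as $\lambda\to0$.
\end{theorem}

The theorem of \cite{DFIZ} has been extended to second order equations \cite{IMT} and to nonlinear discounts \cite{CCIZ,CFZZ}, most recently by Ni and Zavidovique \cite{NZ}. These works keep the convexity assumption. The closest nonconvex results are those of Gomes, Mitake and Tran \cite{GMT}. They prove convergence for smooth $H$ such that $e^{\theta H}$ is convex for some $\theta>0$. This is the case $K=e^{\theta(H-c(H))}-1$, $\beta=1$ of Proposition \ref{classes}\,(i). They also treat some one-dimensional examples, among them multiple wells with a potential of small oscillation, and they leave open the case of large oscillation. Theorem \ref{main}\,(a) covers that case for almost every potential, in any dimension. The exponent $\beta$ plays the role of the power discounts studied in \cite{NZ}. Counterexamples with an infinitely flat discount are announced in \cite[Remark 1.5]{NZ}; inverting such a discount leads to a quasiconvex Hamiltonian which is not smooth.

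One step towards Theorem \ref{main}\,(a) is that critical solutions are unique up to constants for almost every potential. Generic uniqueness, in the sense of Baire, goes back to Ma\~n\'e \cite{Mane} for minimizing measures of Tonelli Lagrangians. For games with finitely many states it is due to Akian, Gaubert and Hochart \cite{AGH,Ho}. Our covering argument is modelled on that of Zaj\'\i\v cek \cite{Za} for monotone operators. The proof of part (b) compares accumulation points directly, in the spirit of Sorin and Vigeral \cite{SV}. Conditions of convexity relative to the critical sublevel were used by Barles and Souganidis \cite{BS} for the large time problem.

Apart from the basic theory of viscosity solutions, we need two known tools: a sum rule for superdifferentials and Aronszajn's differentiability theorem. They are recalled in two appendices.

\section{Preliminaries}

We fix a Riemannian metric on $M$, which has positive dimension. The space $\CC(M)$ carries the norm $\|\cdot\|_\infty$, and we write $\osc u=\max u-\min u$. A function on $M$ is also regarded as a function on $T^*M$. A convex set is \emph{strictly convex} if its boundary contains no nontrivial segment.

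For $u\in\CC(M)$, the set $D^+u(x)$ consists of the differentials $d_x\phi$ of the $\CC^1$ functions $\phi$ such that $u-\phi$ has a local maximum at $x$. We put $D^-u(x)=-D^+(-u)(x)$. Given $f\in\CC(M)$, we write
\[
H(x,d_xu)\le f(x)
\]
when $H(x,p)\le f(x)$ for all $x\in M$ and $p\in D^+u(x)$, and we call $u$ a \emph{subsolution}. The opposite inequality is defined with $D^-u(x)$, and $u$ is then a \emph{supersolution}. A \emph{solution} is both. Solutions and subsolutions of \eqref{critical} are called \emph{critical}.

The following facts are classical and do not use convexity, see \cite{LPV,Ba}.

\begin{prop}\label{classical}
Let $H$ be a Hamiltonian.
\begin{enumerate}
\item[\rm (i)] For each $a\in\R$, the functions with $H(x,d_xu)\le a$ are equi-Lipschitz, and they satisfy this inequality at every point of differentiability.
\item[\rm (ii)] If $H(x,d_xu_n)=f_n(x)$, and if $u_n\to u$ and $f_n\to f$ uniformly, then $H(x,d_xu)=f(x)$.
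\item[\rm (iii)] Equations \eqref{critical} and \eqref{discounted} have solutions.
\end{enumerate}
\end{prop}

We will use the comparison principle in a pointwise form.

\begin{lemma}\label{contact}
Let $f_1,f_2\in\CC(M)$, and let $u,v$ be Lipschitz functions with $H(x,d_xu)\le f_1(x)$ and $H(x,d_xv)\ge f_2(x)$. Then $f_2(y)\le f_1(y)$ at every maximum point $y$ of $u-v$.
\end{lemma}

\begin{proof}
We have $0\in D^+(u-v)(y)$. By Lemma \ref{sum rule}, applied to $u$ and $-v$, there is $p\in T_y^*M$ such that $(y,p)$ is a limit of superdifferentials of $u$ and also a limit of subdifferentials of $v$. By continuity, $f_2(y)\le H(y,p)\le f_1(y)$.
\end{proof}

It follows that a subsolution of \eqref{discounted} lies below any Lipschitz supersolution. It also follows that
\begin{equation}\label{least}
c(H)\le a\quad\text{whenever $H(x,d_xu)\le a$ for some $u\in\CC(M)$.}
\end{equation}

\section{The critical value and the discounted solutions}

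We first look at the dependence of the critical value on the potential.

\begin{lemma}\label{two points}
Let $u_1,u_2$ be critical solutions of $H+V_1$ and $H+V_2$. If $u_1-u_2$ has its maximum at $y$ and its minimum at $z$, then
\[
(V_1-V_2)(y)\le c(H+V_1)-c(H+V_2)\le(V_1-V_2)(z).
\]
In particular the map $V\mapsto c(H+V)$ is nondecreasing and $1$-Lipschitz on $\CC(M)$, and $c(H+V+k)=c(H+V)+k$ for $k\in\R$.
\end{lemma}

\begin{proof}
We have $H(x,d_xu_i)=c(H+V_i)-V_i(x)$. Apply Lemma \ref{contact} to $u_1-u_2$ at $y$, and to $u_2-u_1$ at $z$.
\end{proof}

The link with the discounted equation is that $u_\lambda$ is a critical solution for the potential $\lambda u_\lambda$. Indeed, \eqref{discounted} says exactly this, and it gives
\begin{equation}\label{identity}
c(H+\lambda u_\lambda)=c(H)\qquad\text{for every }\lambda>0.
\end{equation}

\begin{prop}\label{accumulation}
The functions $u_\lambda$, $0<\lambda\le1$, are equi-bounded and equi-Lipschitz. If $\lambda_n\to0$ and $u_{\lambda_n}\to u$ uniformly, then $u$ is a critical solution. If moreover $c'(H;u)$ exists, it is equal to $0$.
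\end{prop}

\begin{proof}
Let $w$ be a critical solution. Then $w-\max w$ is a subsolution of \eqref{discounted} and $w-\min w$ is a supersolution, so that
\[
w-\max w\le u_\lambda\le w-\min w.
\]
The first two assertions now follow from Proposition \ref{classical}. By \eqref{identity} and Lemma \ref{two points},
\[
\frac{|c(H+\lambda_nu)-c(H)|}{\lambda_n}
=\frac{|c(H+\lambda_nu)-c(H+\lambda_nu_{\lambda_n})|}{\lambda_n}
\le\|u-u_{\lambda_n}\|_\infty\to0,
\]
which proves the last one.
\end{proof}

\section{Convergence for almost every potential}

In this section $H$ is an arbitrary Hamiltonian. We say that a Hamiltonian has the \emph{uniqueness property} if any two of its critical solutions differ by a constant.

\begin{theorem}\label{uniqueness}
The set $\mathcal N_1$ of those $V\in\CC(M)$ for which $H+V$ does not have the uniqueness property is both negligible and meagre.
\end{theorem}

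\begin{proof}
Let $\mathcal D$ be a countable dense subset of $\CC(M)$. Take $\varphi,\psi\in\mathcal D$ such that $f=\varphi-\psi$ is not constant, and put $\rho=\osc f$. Let $N_{\varphi,\psi}$ be the set of potentials $V$ such that $H+V$ has two critical solutions $u,v$ with
\[
\|u-\varphi\|_\infty\le\rho/16,\qquad\|v-\psi\|_\infty\le\rho/16.
\]
These countably many sets cover $\mathcal N_1$. Indeed, if $u,v$ are critical solutions with $\rho_0=\osc(u-v)>0$, we choose $\varphi,\psi$ within $\rho_0/32$ of $u,v$, and then $\rho\ge\rho_0/2$.

We fix $\varphi,\psi$ and claim that
\begin{equation}\label{cone}
\|V_1-V_2-tf\|_\infty\ge|t|\rho/4\qquad\text{for all }V_1,V_2\in N_{\varphi,\psi}\text{ and }t\in\R.
\end{equation}
Exchanging $V_1$ and $V_2$ if necessary, we may assume $t\ge0$. Choose a critical solution $u_1$ of $H+V_1$ within $\rho/16$ of $\varphi$, and a critical solution $u_2$ of $H+V_2$ within $\rho/16$ of $\psi$. Let $y$ and $z$ be a maximum and a minimum point of $u_1-u_2$. Since $\|u_1-u_2-f\|_\infty\le\rho/8$, we have
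\[
f(y)\ge\max f-\rho/4,\qquad f(z)\le\min f+\rho/4,
\]
hence $f(y)-f(z)\ge\rho/2$. On the other hand $(V_1-V_2)(y)\le(V_1-V_2)(z)$ by Lemma \ref{two points}. Therefore
\[
(V_1-V_2-tf)(z)-(V_1-V_2-tf)(y)\ge t\rho/2,
\]
and \eqref{cone} follows.

Inequality \eqref{cone} remains true on the closure $F$ of $N_{\varphi,\psi}$. Thus
\[
\dist(V+tf,F)\ge|t|\rho/4\qquad\text{for all }V\in F\text{ and }t\in\R.
\]
This shows that $F$ has empty interior. It also shows that the Lipschitz function $\dist(\cdot,F)$ is not G\^ateaux differentiable at any point of $F$. By Theorem \ref{Aronszajn}, the set $F$ is negligible.
\end{proof}

Under the uniqueness property, only an additive constant can prevent convergence. This constant can be computed.

\begin{theorem}\label{asymptotic}
Assume that $H$ has the uniqueness property, and let $w$ be a critical solution. Then
\[
u_\lambda+\frac{c(H+\lambda w)-c(H)}{\lambda}\longrightarrow w\qquad\text{uniformly as }\lambda\to0.
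\]
In particular $u_\lambda$ converges if and only if $c'(H;w)$ exists, and the limit is then $w-c'(H;w)$.
\end{theorem}

\begin{proof}
Fix $x_0\in M$ and put $k_\lambda=w(x_0)-u_\lambda(x_0)$. By Proposition \ref{accumulation}, the family $u_\lambda+k_\lambda$, $\lambda\le 1$, is relatively compact, and its accumulation points as $\lambda\to0$ are critical solutions which agree with $w$ at $x_0$. Hence $u_\lambda+k_\lambda\to w$. By \eqref{identity} we have $c(H+\lambda(u_\lambda+k_\lambda))=c(H)+\lambda k_\lambda$. Lemma \ref{two points} then gives
\[
\Big|\frac{c(H+\lambda w)-c(H)}{\lambda}-k_\lambda\Big|\le\|w-u_\lambda-k_\lambda\|_\infty\to0.\qedhere
\]
\end{proof}

The next lemma will be used to compare the limit with subsolutions.

\begin{lemma}\label{support}
Assume that $H$ has the uniqueness property, and that there is a probability measure $\mu$ with $c'(H;W)=\int_MW\,d\mu$ for every $W\in\CC(M)$. If $w$ is a critical solution and $v$ is a critical subsolution, then
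\[
\int_M(v-w)\,d\mu=\max_M(v-w).
\]
\end{lemma}

\begin{proof}
Put $W=w-v$ and fix $x_0\in M$. For $\eps\in(0,1)$, let $w_\eps$ be a critical solution of $H+\eps W$ with $w_\eps(x_0)=w(x_0)$. By Proposition \ref{classical} and the uniqueness property, $w_\eps\to w$ uniformly as $\eps\to0$. Let $x_\eps$ be a maximum point of $v-w_\eps$. Lemma \ref{contact} yields
\[
c(H+\eps W)-\eps W(x_\eps)\le c(H).
\]
Since $w_\eps\to w$, we have $W(x_\eps)\to-\max(v-w)$. Dividing by $\eps$ and passing to the limit, we find $\int_M(v-w)\,d\mu\ge\max(v-w)$. The opposite inequality is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(a)} and of Proposition \ref{limit}\,{\rm(a)}]
The map $V\mapsto c(H+V)$ is Lipschitz on the separable Banach space $\CC(M)$. By Theorem \ref{Aronszajn}, it is G\^ateaux differentiable outside a negligible set $\mathcal N_2$. We take $\mathcal N=\mathcal N_1\cup\mathcal N_2$.

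Let $V\notin\mathcal N$. The linear functional $W\mapsto c'(H+V;W)$ is nonnegative on nonnegative functions and takes the value $1$ at $W=1$, by Lemma \ref{two points}. It is therefore given by a probability measure $\mu$. Let $w$ be a critical solution of $H+V$. By Theorem \ref{asymptotic}, applied to $H+V$, the discounted solutions converge uniformly to
\[
u_0=w-\int_Mw\,d\mu.
\]
By the uniqueness property, this is the only critical solution with zero integral. Finally, if $v$ is a critical subsolution with $\int_Mv\,d\mu\le0$, then Lemma \ref{support} gives $\max(v-u_0)=\int_Mv\,d\mu\le0$.
\end{proof}

\section{Convergence for critically convex Hamiltonians}

In this section we subtract a constant from $H$, so that $c(H)=0$. We begin by transferring \eqref{cc} from covectors to subsolutions.

\begin{lemma}\label{combination}
Let $H$ be critically convex, and let $\beta,\eta,\delta$ be as in Definition \ref{def cc}. Suppose that $H(x,d_xv)\le0$ and $H(x,d_xw)\le f(x)$, where $f\in\CC(M)$ and $\|f\|_\infty\le\delta$. Then, for $t\in(0,\delta]$, the function $z=(1-t)v+tw$ satisfies
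\[
H(x,d_xz)\le t^\beta\big(f(x)+\eta\|f\|_\infty\big).
\]
\end{lemma}

\begin{proof}
Both $v$ and $w$ are Lipschitz. By Lemma \ref{sum rule} and the continuity of $H$ and $f$, every element of $D^+z(x)$ has the form $(1-t)p+tq$, with $H(x,p)\le0$ and $H(x,q)\le f(x)$. We apply \eqref{cc} with $r=f(x)$.
\end{proof}

The main point is that a solution for a single small perturbation $sW$ produces subsolutions for all much smaller perturbations $\eps W$, close to any given critical subsolution.

\begin{prop}\label{approximation}
Let $H$ be critically convex and let $W\in\CC(M)$. Then $c'(H;W)$ exists. Moreover, for every critical subsolution $v$ and every $\alpha>0$, there are functions $v_\eps$, defined for all small $\eps>0$, such that $v_\eps\to v$ uniformly as $\eps\to0$ and
\[
H(x,d_xv_\eps)+\eps W(x)\le\eps\big(c'(H;W)+\alpha\big).
\]
\end{prop}

\begin{proof}
Put $\ell=\liminf_{s\to0^+}c(H+sW)/s$. This number is finite, because $|c(H+sW)|\le s\|W\|_\infty$. Let $\eta=\alpha/(1+2\|W\|_\infty)$, and let $\delta$ be given by Definition \ref{def cc}. We fix $s>0$ such that
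\[
2s\|W\|_\infty\le\delta\qquad\text{and}\qquad c(H+sW)\le s(\ell+\eta).
\]
Let $w$ be a critical solution of $H+sW$. It solves $H(x,d_xw)=f(x)$, where $f=c(H+sW)-sW$ and $\|f\|_\infty\le2s\|W\|_\infty\le\delta$.

For $0<\eps\le s\delta^\beta$ we set $t=(\eps/s)^{1/\beta}$ and $v_\eps=(1-t)v+tw$. Clearly $v_\eps\to v$. By Lemma \ref{combination},
\[
H(x,d_xv_\eps)\le\frac\eps s\big(f(x)+2s\eta\|W\|_\infty\big)\le\eps\big(\ell+\alpha-W(x)\big).
\]
By \eqref{least}, we obtain $c(H+\eps W)\le\eps(\ell+\alpha)$ for all small $\eps$. Since $\alpha$ is arbitrary, the limit \eqref{derivative} exists and is equal to $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(b)} and of Proposition \ref{limit}\,{\rm(b)}]
Let $\mathcal F$ be the set of critical subsolutions $v$ with $c'(H;v)\le0$. Let $u$ be an accumulation point of $u_\lambda$ as $\lambda\to0$. By Propositions \ref{accumulation} and \ref{approximation}, the function $u$ is a critical solution and belongs to $\mathcal F$.

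Take $v\in\mathcal F$ and $\alpha>0$. Proposition \ref{approximation}, with $W=v$, provides functions $v_\lambda\to v$ such that $H(x,d_xv_\lambda)+\lambda v(x)\le\lambda\alpha$. The function $v_\lambda-\|v_\lambda-v\|_\infty-\alpha$ lies below $v-\alpha$, so it is a subsolution of \eqref{discounted}. Hence
\[
u_\lambda\ge v-2\|v_\lambda-v\|_\infty-\alpha
\]
for all small $\lambda$. It follows that $u\ge v-\alpha$, and then that $u\ge v$.

Thus $u$ is the largest element of $\mathcal F$. The relatively compact family $u_\lambda$ has only one accumulation point, and therefore it converges.
\end{proof}

We now verify the two sufficient conditions given in the introduction.

\begin{proof}[Proof of Proposition \ref{classes}]
(i) Write $\sigma(k)=\sgn(k)|k|^\beta$ and $p_t=(1-t)p+tq$. The set
\[
Q=\{(x,p,q,t):H(x,p)\le0,\ H(x,q)\le1,\ t\in[0,1]\}
\]
is compact. Let $a_0>0$ be the minimum of $a(x,p_t)$ on $Q$.

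Fix $\eta>0$. We claim that there is $\gamma\in(0,1)$ such that, on $Q$,
\begin{equation}\label{ratio}
H(x,q)\le\gamma,\quad K(x,p_{1/2})\ge-\gamma\quad\Longrightarrow\quad\Big|\frac{a(x,p_t)}{a(x,q)}-1\Big|\le\eta.
\end{equation}
Otherwise, by compactness, we find a point of $Q$ at which $K(x,p)\le0$, $K(x,q)\le0$, $K(x,p_{1/2})\ge0$ and $a(x,p_t)\ne a(x,q)$. By convexity, $K(x,\cdot)$ then vanishes on the segment $[p,q]$. This contradicts the assumption on $a$.

Put $\delta=\min\{1/2,\gamma,a_0(2\gamma)^\beta\}$. Suppose that $H(x,p)\le0$ and $H(x,q)\le r$, with $|r|\le\delta$, and let $t\in(0,\delta]$. If $K(x,p_{1/2})\ge-\gamma$, we use the inequality $K(x,p_t)\le tK(x,q)$ and \eqref{ratio} to get
\[
H(x,p_t)\le a(x,p_t)\,t^\beta\sigma(K(x,q))\le t^\beta\,\frac{a(x,p_t)}{a(x,q)}\,r\le t^\beta(r+\eta|r|).
\]
If $K(x,p_{1/2})<-\gamma$, we write $p_t=(1-2t)p+2tp_{1/2}$. This gives $K(x,p_t)\le-2t\gamma$, and so
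\[
H(x,p_t)\le-a_0(2\gamma)^\beta t^\beta\le-\delta t^\beta\le t^\beta r.
\]
In both cases \eqref{cc} holds.

\smallskip
(ii) We reduce to (i) with $\beta=1$. Put $Z(x)=\{H(x,\cdot)\le0\}$. This set is nonempty on the dense set of points where a critical solution is differentiable. Since $\{H\le0\}$ is compact, it is nonempty for every $x$. As $\partial_pH\ne0$ on $\Sigma$, the boundary of $Z(x)$ is $\{H(x,\cdot)=0\}$, and its interior is the nonempty convex set $\{H(x,\cdot)<0\}$. With a partition of unity we obtain a continuous $1$-form $\omega$ such that $H(x,\omega_x)<0$ for every $x$. Define
\[
j(x,p)=\inf\{\tau>0:\omega_x+(p-\omega_x)/\tau\in Z(x)\}.
\]
This function is convex in $p$. For $\tau>0$, the numbers $j(x,p)-\tau$ and $H(x,\omega_x+(p-\omega_x)/\tau)$ have the same sign. Hence $j$ is continuous, and $K=j-1$ has the same sign as $H$.

The function $a=H/K$ is continuous and positive outside $\Sigma$. For $(x,p)$ near $\Sigma$, put $\hat p=\omega_x+(p-\omega_x)/j(x,p)$. Then $H(x,\hat p)=0$ and $p-\hat p=K(x,p)(\hat p-\omega_x)$, so that
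\[
H(x,p)=K(x,p)\int_0^1\partial_pH\big(x,\hat p+\tau(p-\hat p)\big)(\hat p-\omega_x)\,d\tau.
\]
Thus $a$ extends continuously to $\Sigma$, with value $\partial_pH(x,p)(p-\omega_x)$. This value is positive: the nonzero linear form $\partial_pH(x,p)$ attains its maximum over $Z(x)$ at $p$, and $\omega_x$ is interior to $Z(x)$. Finally, by strict convexity, the set $\{K(x,\cdot)=0\}$ contains no nontrivial segment.
\end{proof}

\begin{remark}\label{rem Mather}
Let $H$ be convex and superlinear, with Lagrangian $L$. By Appendix B of the arXiv version of \cite{DFIZ}, the number $c(H+\eps W)$ is the maximum of $\int_{TM}(\eps W-L)\,d\tilde\mu$ over the closed probability measures $\tilde\mu$ on $TM$. For $\eps=0$ the maximizers are the Mather measures. Testing with them gives $c'(H;W)\ge\int W\,d\tilde\mu$ for each Mather measure. Conversely, a maximizer $\tilde\mu_\eps$ satisfies $c(H+\eps W)\le c(H)+\eps\int W\,d\tilde\mu_\eps$, and by superlinearity the $\tilde\mu_\eps$ accumulate on Mather measures as $\eps\to0$. So $c'(H;W)$ is the maximum of $\int_MW\,d\mu$ over the projected Mather measures.
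\end{remark}

\section{A smooth quasiconvex Hamiltonian without convergence}

Let $h(p)=p^4+p^3$. This function is strictly decreasing on $(-\infty,-3/4]$ and strictly increasing on $[-3/4,+\infty)$, and its minimum is $-27/256<-1/10$. We denote by $g$ the inverse of its increasing branch. The map $p\mapsto p(1+p)^{1/3}=h(p)^{1/3}$ is smooth with positive derivative on $(-3/4,+\infty)$. If $\Gamma$ is its inverse, we have
\begin{equation}\label{cube root}
g(e)=\Gamma(e^{1/3})\quad\text{for }|e|\le1/10,\qquad\Gamma(0)=0,\quad\Gamma'(0)=1,
\end{equation}
with the real cube root. So $g$ is H\"older continuous with exponent $1/3$ on $[-1/10,1/10]$, and it is differentiable there except at $0$. We write $u_\lambda^V$ for the solution of \eqref{discounted} with Hamiltonian $h+V$.

\begin{lemma}\label{one dim}
For $V\in\mathcal B$, we have $\|c(h+V)-V\|_\infty<1/10$ and
\begin{equation}\label{mean}
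\int_\T g\big(c(h+V)-V(x)\big)\,dx=0.
\end{equation}
The Hamiltonian $h+V$ has the uniqueness property, and
\[
w_V(x)=\int_0^xg\big(c(h+V)-V(y)\big)\,dy
\]
is a critical solution.
\end{lemma}

\begin{proof}
By the intermediate value theorem, there is $c\in[\min V,\max V]$ with $\int_\T g(c-V)\,dx=0$. A primitive $w$ of $g(c-V)$ is then a periodic $\CC^1$ solution of $h(w')+V=c$. Hence $c=c(h+V)$. If $u$ is another critical solution, then $h(u')\le c-V$, and thus $u'\le w'$, almost everywhere. Both derivatives have zero integral, so $u-w$ is constant.
\end{proof}

When $w_V$ has a single plateau, however short, the plateau decides the limit.

\begin{lemma}\label{plateau}
Let $V\in\mathcal B$. Suppose that $w_V'=0$ on a closed interval $I$ of positive length, and that $w_V'\ne0$ almost everywhere outside $I$. Then $u_\lambda^V\to w_V-w_V(x_0)$ uniformly, where $x_0$ is any point of $I$.
\end{lemma}

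\begin{proof}
Put $e=c(h+V)-V=h(w_V')$. This function vanishes on $I$ and is nonzero almost everywhere outside $I$. For small $\lambda$ the potential $V+\lambda u_\lambda^V$ is in $\mathcal B$. By \eqref{identity} and \eqref{mean}, the function
\[
R_\lambda=\lambda^{-1/3}\big(g(e-\lambda u_\lambda^V)-g(e)\big)
\]
has zero integral. By the H\"older continuity of $g$, the $R_\lambda$ are uniformly bounded.

Suppose that $\lambda_n\to0$ and $u^V_{\lambda_n}\to u$. Then $u-w_V$ is constant, so $u=u(x_0)$ on $I$. Where $e\ne0$, we have $R_{\lambda_n}\to0$. On $I$, we have $R_{\lambda_n}\to-u(x_0)^{1/3}$ by \eqref{cube root}. Dominated convergence gives $u(x_0)=0$, which determines $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
For $n\ge1$, define
\begin{align*}
O_n^+&=\{V\in\mathcal B:|\max u_\lambda^V|<1/n\text{ for some }\lambda\in(0,1/n)\},\\
O_n^-&=\{V\in\mathcal B:|\min u_\lambda^V|<1/n\text{ for some }\lambda\in(0,1/n)\}.
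\end{align*}
These sets are open, since $\|u_\lambda^{V_1}-u_\lambda^{V_2}\|_\infty\le2\|V_1-V_2\|_\infty/\lambda$ by comparison. If $V$ belongs to all of them, then both $w_V-\max w_V$ and $w_V-\min w_V$ are accumulation points of $u_\lambda^V$, by Proposition \ref{accumulation} and Lemma \ref{one dim}. If moreover $V$ is not constant, then neither is $w_V$, and these two functions differ at every point. It remains to find such potentials.

\smallskip
\emph{Continuous potentials.} The constants form a nowhere dense set, so it is enough to show that $O_n^\pm$ is dense in $\mathcal B$. Take $V\in\mathcal B$, put $f=w_V'$, and let $x_0$ be a maximum point of $w_V$. Then $f(x_0)=0$. Cutting $f$ off near $x_0$ and correcting the integral away from $x_0$, we find a continuous $f_1$, as close to $f$ as we wish, which has zero integral and vanishes on a short closed interval $I$ centered at $x_0$.

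Let $\psi$ be a continuous function with zero integral which vanishes exactly on $I$ and at one other point. For $\tau\in\R$, the sets $\{\psi\ne0\}\cap\{f_1+\tau\psi=0\}$ are pairwise disjoint. All but countably many of them therefore have measure zero. So we can choose an arbitrarily small $\tau$ such that $\tilde f=f_1+\tau\psi$ is nonzero almost everywhere outside $I$.

The potential $\tilde V=c(h+V)-h(\tilde f)$ is as close to $V$ as we wish. In particular we may assume that $\tilde V\in\mathcal B$. A primitive of $\tilde f$ is a critical solution of $h+\tilde V$, so $w_{\tilde V}'=\tilde f$. By Lemma \ref{plateau},
\[
\lim_{\lambda\to0}\max u_\lambda^{\tilde V}=\max w_{\tilde V}-w_{\tilde V}(x_0)\in\big[0,\|\tilde f-f\|_\infty\big].
\]
Thus $\tilde V\in O_n^+$ once $\|\tilde f-f\|_\infty<1/n$. For $O_n^-$ we argue in the same way at a minimum point of $w_V$.

\smallskip
\emph{Smooth potentials.} Let $X$ be the set of odd functions $f\in\CC^\infty(\T)$ which satisfy $0\le f\le1/4$ on $[0,1/2]$ and vanish to infinite order at $0$ and $1/2$. It is a closed convex subset of the Fr\'echet space $\CC^\infty(\T)$, hence a Baire space. For $f\in X$, put $V_f=-h(f)$. Since $h(1/4)-h(-1/4)=1/32$, the map $f\mapsto V_f$ sends $X$ continuously into $\mathcal B$. We have $w_{V_f}'=f$, so $w_{V_f}$ attains its minimum at $0$ and its maximum at $1/2$.

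We show that the open sets $X_n^\pm=\{f\in X:V_f\in O_n^\pm\}$ are dense in $X$. Take $f\in X$ and $x_0\in\{0,1/2\}$. Let $\chi:\R\to[0,1]$ be smooth and even, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. For small $\rho>0$, define $f_\rho\in X$ by
\[
f_\rho(x)=\chi\big((x-x_0)/\rho\big)f(x),\qquad|x-x_0|\le1/2.
\]
Since $f$ vanishes to infinite order at $x_0$, we have $f_\rho\to f$ in $\CC^\infty(\T)$ as $\rho\to0$. Put $I=[x_0-\rho,x_0+\rho]$, and choose $\psi\in X$ with zero set $I\cup\{0,1/2\}$. For $\tau\in(0,1)$, the function $\tilde f=(1-\tau)f_\rho+\tau\psi$ belongs to $X$ and has the same zero set as $\psi$. By Lemma \ref{plateau}, it lies in every $X_n^-$ if $x_0=0$, and in every $X_n^+$ if $x_0=1/2$. Taking first $\rho$ and then $\tau$ small, we obtain the density.

The set $X\setminus\{0\}$ is also open and dense in $X$. By Baire's theorem, some $f\ne0$ lies in all the $X_n^\pm$. The potential $V_f$ is smooth, is not constant, and belongs to all the $O_n^\pm$.
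\end{proof}

\appendix

\section{Superdifferentials of a sum}

The following rule is a standard application of the doubling of variables. We include its proof.

\begin{lemma}\label{sum rule}
Let $u_1,u_2:M\to\R$ be Lipschitz, and let $p\in D^+(u_1+u_2)(x)$. Then $p=p_1+p_2$, where for $i=1,2$ the point $(x,p_i)$ is the limit in $T^*M$ of a sequence $(x_{i,n},p_{i,n})$ with $p_{i,n}\in D^+u_i(x_{i,n})$.
\end{lemma}

\begin{proof}
We work in a chart. Choose a $\CC^1$ function $\phi$ with $d_x\phi=p$, and a closed ball $B$ centered at $x$ on which $u_1+u_2-\phi$ has its only maximum at $x$. Let $(y_n,z_n)$ maximize
\[
u_1(y)+u_2(z)-\phi(y)-n|y-z|^2
\]
on $B\times B$. Comparing with the value at $(x,x)$, we see that $|y_n-z_n|\to0$, and that every accumulation point of $y_n$ maximizes $u_1+u_2-\phi$ on $B$. Hence $y_n,z_n\to x$. For large $n$ both points are interior to $B$, so that
\[
d_{y_n}\phi+2n(y_n-z_n)\in D^+u_1(y_n),\qquad2n(z_n-y_n)\in D^+u_2(z_n).
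\]
These covectors are bounded, because $u_1$ and $u_2$ are Lipschitz, and their sum tends to $p$. We conclude by extracting a subsequence.
\end{proof}

\section{Negligible sets of potentials}\label{app null}

Let $E$ be a separable Banach space. A Borel set $N\subset E$ is \emph{Aronszajn null} if the following holds. For every sequence $(e_n)$ of nonzero vectors with dense linear span, $N$ is a union of Borel sets $N_n$ such that
\[
\{t\in\R:V+te_n\in N_n\}
\]
has Lebesgue measure zero for all $V\in E$ and all $n$. We call \emph{negligible} any subset of such a set. A countable union of negligible sets is negligible. A negligible set is null for every nondegenerate Gaussian measure on $E$, see \cite{Ph}.

A function $\Phi:E\to\R$ is \emph{G\^ateaux differentiable} at $V$ if $\lim_{t\to0}(\Phi(V+tW)-\Phi(V))/t$ exists for every $W\in E$ and is a bounded linear function of $W$. The following theorem is due to Aronszajn \cite{Ar}; see also \cite[Chapter 6]{BL}.

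\begin{theorem}\label{Aronszajn}
A real valued Lipschitz function on a separable Banach space is G\^ateaux differentiable outside a negligible set.
\end{theorem}

We end with two consequences of the definition, which show that Theorem \ref{main}\,(a) also applies to regular potentials. Let $N\subset\CC(M)$ be negligible.

First, suppose that a separable Banach space $E$ is continuously and densely embedded in $\CC(M)$, as $\CC^k(M)$ is. A sequence with dense span in $E$ has dense span in $\CC(M)$. Hence $N\cap E$ is negligible in $E$.

Second, let $(e_n)$ be nonzero functions with dense span in $\CC(M)$. Let $\xi_n$ be independent real random variables with densities, such that $V=\sum_n\xi_ne_n$ converges uniformly almost surely. Conditioning on all the coefficients except $\xi_n$, we see that the event $V\in N_n$ has probability zero. So $V\notin N$ almost surely. On a torus, for instance, the $e_n$ can be the real trigonometric monomials, with coefficients so small that $V$ is real analytic.

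\end{document}
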